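\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\KK{\mathbb{K}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title{Weighted Edmonds' problem of bounded rank\\ in randomized strongly polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted Edmonds' problem is linear optimization over the polytope ${\cal P}(A)$ spanned by the exponent vectors of the minors of a symbolic matrix $A=\sum_{k=1}^m A_kx_k$.
Random substitution solves it only in pseudo-polynomial time.
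We give a randomized strongly polynomial-time algorithm, over any field, whenever the ranks of the $A_k$ are bounded by a constant.
No other structure is assumed, and a constant number of the $A_k$ may be arbitrary.
Weighted linear matroid intersection and weighted linear matroid matching are special cases of rank one and two.
For bounded rank, we also solve the separation problem for ${\cal P}(A)$ and for every level of Hirai's blow-up hierarchy.
In characteristic zero, the algorithm is quasi-polynomial for polylogarithmic rank, and is subexponential in $\sum_k\rk A_k$ for every~$A$.
\end{abstract}

\noindent
Keywords: Edmonds' problem, degree of determinants, Newton polytope, cost scaling, strongly polynomial-time algorithm\\

\noindent
MSC-classifications: 90C27, 68W20, 52B12

\section{Introduction}

Let $A_1,\ldots,A_m$ be $n\times n$ matrices over a field $\KK$, and let $x_1,\ldots,x_m$ be commuting variables.
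The problem of determining the rank of
\begin{equation}\label{eqn:A}
A=\sum_{k=1}^m A_kx_k
\end{equation}
is known as {\em Edmonds' problem}~\cite{Edmonds67}.
In its weighted version, we are also given $c\in\ZZ^m$.
We seek the largest degree $\delta_{\max}(A[c])$ in $t$ of a minor of $A[c]:=\sum_k A_kx_kt^{c_k}$.
Write $\supp f$ for the set of exponent vectors of a polynomial $f$.
Following~\cite{Hirai26,HIOS}, let
\[
{\cal P}(A):=\Conv\bigcup_{I,J\subseteq[n]:|I|=|J|}\supp\det A[I,J],
\]
where the empty minor is $1$. Then
\begin{equation}\label{eqn:LP}
\delta_{\max}(A[c])=\max\{c^\top u\mid u\in{\cal P}(A)\}.
\end{equation}

The unweighted problem is easy once randomness is allowed, since one can substitute random values for the $x_k$.
This does not settle the weighted problem.
The substitution leaves a matrix of polynomials of degree about $\|c\|_\infty$, and the resulting algorithm is only pseudo-polynomial.
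Linear matroid matching illustrates the difficulty.
A randomized pseudo-polynomial algorithm for it appeared in 1992~\cite{CGM}, and a polynomial-time algorithm was found 25 years later by Iwata and Kobayashi~\cite{IK}.

For weights given in binary, polynomial-time algorithms for (\ref{eqn:LP}) are known for several structured classes.
These include rank-one coefficients (weighted linear matroid intersection~\cite{Edmonds79}), rank-two skew-symmetric coefficients~\cite{IK}, and $2\times2$-partitioned matrices~\cite{Iwamasa21}.
Each of these algorithms rests on a duality theory for its class.
Another line of work~\cite{HiraiIkeda,HIOS} optimizes in strongly polynomial time over a noncommutative relaxation ${\cal Q}(A)\supseteq{\cal P}(A)$.
Hirai~\cite{Hirai26} proved that this determines (\ref{eqn:LP}) within a factor of two.
He also placed a hierarchy of integral polytopes ${\cal P}^{\leq d}(A)$ between ${\cal P}(A)$ and ${\cal Q}(A)$, and suggested that its early termination may indicate tractability.
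Iwamasa~\cite{Iwamasa26} then showed that it terminates by level $r$ if every $A_k$ has rank at most $r$.
To our knowledge, however, no polynomial-time algorithm for ${\cal P}(A)$ itself, even a randomized one, has appeared for general coefficients of rank two.

In this paper, we show that (\ref{eqn:LP}) is solvable in randomized strongly polynomial time for every fixed $r$ and over every field (Theorem~\ref{thm:main}).
For arbitrary $A$ in characteristic zero, we obtain an algorithm that is subexponential in the total rank of the coefficients (Theorem~\ref{thm:subexp}).
For fixed $r$, we also solve optimization and separation at all levels of the hierarchy (Theorem~\ref{thm:hierarchy}).
Our algorithms are Monte Carlo and have large exponents, so they do not replace the deterministic algorithms for the classes above.
We leave polynomial-time solvability for unbounded rank open.

These results follow from a theorem on polynomials given by an evaluation oracle (Theorem~\ref{thm:thin}).
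Its proof uses cost scaling, as does~\cite{HiraiIkeda}, but maintains neither a matrix nor a dual solution.
It stores only low-order Taylor coefficients of the weighted polynomial at one random point, each truncated to polynomially many terms in $t$.
Changing one weight by one requires coefficients of slightly higher order.
The main step (Lemma~\ref{lem:prolong}) recovers them from the stored ones {\em with no loss of precision in $t$}.
For this we need the polynomial to be {\em thin}, which is a rank condition on constant-size sets of variables.
Thinness is a differential analogue of Kalorkoti's measure~\cite{Kalorkoti}; counting of this kind gives lower bounds for read-$k$ determinants~\cite{HJ}.
For rank-one coefficients, Aravind et al.~\cite{ACGGRS} showed that principal minors of order at most four determine the determinant after a random shift.
Their result is the closest precedent for our main step. It concerns exact data over a field, and is proved by a different method.

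Section~\ref{sec:pre} fixes the model of computation and collects facts on Hasse derivatives and blow-ups.
Section~\ref{sec:results} contains the theorems and their proofs.

\section{Preliminaries}\label{sec:pre}

\subsection{Model of computation}

We count arithmetic operations in $\KK$ and on the weights.
An algorithm may draw uniformly from a finite subset of $\KK$ of prescribed size.
If $\KK$ is too small, we replace it by a finite extension, which does not change the support of any polynomial.
Bit complexity is discussed in Remark~\ref{rem:bit}.
We use two standard tools.

\begin{Lem}[\cite{Schwartz}]\label{lem:SZ}
A nonzero polynomial of total degree $e$ in $m$ variables vanishes at a uniformly random point of $S^m$ with probability at most $e/|S|$.
\end{Lem}

\begin{Thm}[\cite{FT}]\label{thm:FT}
Given $c\in\QQ^m$ and a positive integer $N$, one can compute $\tilde c\in\ZZ^m$ with $\|\tilde c\|_\infty\leq2^{4m^3}N^{m(m+2)}$ such that $c^\top v$ and $\tilde c^\top v$ have the same sign for all $v\in\ZZ^m$ with $\|v\|_1<N$.
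This takes ${\rm poly}(m,\log N)$ operations on numbers of polynomial size.
\end{Thm}

\subsection{Hasse derivatives}

The $k$-th unit vector is denoted by ${\bf 1}_k$.
The {\em Hasse derivatives} $\partial^\gamma g$ of a polynomial or rational function $g(x)$ are defined by the expansion
\[
g(x+y)=\sum_{\gamma}(\partial^\gamma g)(x)\,y^\gamma .
\]
In every characteristic, they satisfy
\begin{equation}\label{eqn:Hasse}
\partial^\alpha\partial^\beta=\prod_k\binom{\alpha_k+\beta_k}{\alpha_k}\,\partial^{\alpha+\beta},
\qquad
\partial^\gamma(gg')=\sum_{\alpha+\beta=\gamma}(\partial^\alpha g)(\partial^\beta g').
\end{equation}
The next lemma is a known property of generalized Wronskians.
In identity testing, it appears as rank concentration after a generic shift; see~\cite{ASS}.
We include a proof.

\begin{Lem}\label{lem:Wronskian}
Let $p_1,\ldots,p_e\in\FF[x_1,\ldots,x_s]$ be linearly independent over a field $\FF$, and suppose that $e<2^s$.
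Then $\FF(x)^e$ is spanned by the vectors $v_\alpha:=(\partial^\alpha p_i)_{i\in[e]}$ for which $\alpha$ has a zero coordinate.
\end{Lem}
\begin{proof}
At $x=0$, the $v_\alpha$ are the columns of the coefficient matrix of $p_1,\ldots,p_e$.
Hence all the $v_\alpha$ together span $\FF(x)^e$.
Let $\prec$ be the lexicographic order.
Call $\alpha$ {\em standard} if $v_\alpha$ is not in the $\FF(x)$-span of $\{v_\beta\mid\beta\prec\alpha\}$.
There are exactly $e$ standard vectors, and they index a basis.

Suppose that $v_\alpha=\sum_{\beta\prec\alpha}\lambda_\beta v_\beta$, and that $\gamma$ and $\alpha$ have disjoint supports.
Apply $\partial^\gamma$ to both sides.
By (\ref{eqn:Hasse}), $v_{\alpha+\gamma}$ is a combination of vectors $v_{\beta+\gamma'}$ with $\beta\prec\alpha$ and $0\leq\gamma'\leq\gamma$.
So $\alpha+\gamma$ is not standard.
In other words, a standard vector remains standard when some of its coordinates are replaced by zero.
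A standard vector with no zero coordinate would therefore give $2^s>e$ standard vectors.
\end{proof}

\subsection{The blow-up hierarchy}\label{subsec:blowup}

We recall some notions from~\cite{Hirai26}.
Let $X_k=(x_{k,ij})$ be $d\times d$ matrices of distinct variables, and put $A^{\{d\}}:=\sum_kA_k\otimes X_k$.
For an exponent vector $v=(v_{k,ij})$, put $\proj_d(v)_k:=\frac1d\sum_{i,j}v_{k,ij}$. Then
\[
{\cal P}^d(A):=\Conv\bigcup_{|I|=|J|}\proj_d\bigl(\supp\det A[I,J]^{\{d\}}\bigr),
\qquad
{\cal P}^{\leq d}(A):=\Conv\bigcup_{i=1}^d{\cal P}^i(A).
\]
These are integral polytopes in $[0,n]^m$~\cite[Theorem 3.1]{Hirai26}, and ${\cal P}^1(A)={\cal P}(A)$.

For a matrix $S$ of rational functions, let $\deg S$ be the largest degree in $t$ of an entry.
A square matrix $S$ is {\em biproper} if $\deg S\leq0$ and $\deg\det S=0$.
Its inverse is then biproper.
By the Cauchy--Binet formula, $\delta_{\max}$ is invariant under multiplication by biproper matrices.

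\begin{Lem}[{\cite[Section 3.1 and Lemma 3.3]{Hirai26}}]\label{lem:UD}
The $d\times d$ blocks of $A[c]^{\{d\}}$ belong to a skew field of $d\times d$ matrices in which $t^{-\deg S}S$ is biproper for every nonzero element $S$.
\end{Lem}

\section{Results}\label{sec:results}

\subsection{Thin polynomials}\label{subsec:thin}

Fix a positive integer $r$, and let
\begin{equation}\label{eqn:q}
q:=\begin{cases}1&\mbox{if the characteristic of $\KK$ is zero or greater than $r$,}\\ r&\mbox{otherwise.}\end{cases}
\end{equation}
Let $f$ be a polynomial over $\KK$ in $x=(x_1,\ldots,x_m)$, and possibly in further variables.
Suppose that $f$ has degree at most $r$ in each $x_k$.
For $U\subseteq[m]$, define the matrix $H_U(f)$ by
\[
H_U(f)_{(l,j),\alpha}:=\partial^{\alpha+j{\bf 1}_l}f
\qquad(l\in[m]\setminus U,\ j\in[q],\ \alpha\in\{0,\ldots,r\}^U).
\]
All derivatives are taken in $x$, and $\alpha$ is extended by zero outside $U$.
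For positive integers $s\leq m$ and $\rho<2^s$, we say that $f$ is {\em $(s,\rho)$-thin} if
\[
\rk H_U(f)\leq\rho\qquad(U\subseteq[m],\ |U|=s).
\]
The rank is over the field of rational functions in all variables. Put
\[
D:=\frac rq(s+\rho).
\]
We show that the support function of the Newton polytope of a thin polynomial can be evaluated efficiently.

\begin{Thm}\label{thm:thin}
Let $f\in\KK[z_1,\ldots,z_h,x_1,\ldots,x_m]$ be a nonzero $(s,\rho)$-thin polynomial of degree at most $b$ in each $z_i$, where $b\geq r$.
Let $c\in\ZZ^{h+m}$ and $L\geq1$ satisfy $\|c\|_\infty<2^L$.
There is a randomized algorithm that computes
\[
\varphi(c):=\max\{c^\top u\mid u\in\supp f\}
\]
with probability at least $9/10$.
It uses $(2b)^{O(h+1)}(2rm)^{O(D)}L$ arithmetic operations and evaluations of $f$ at points over $\KK$.
\end{Thm}

\paragraph{Proof of Theorem~\ref{thm:thin}.}
We first prove two lemmas on a thin polynomial $g\in\KK[t,x]$, and then describe the scaling algorithm.

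For $a\in\KK^m$, consider the local ring
\[
{\cal O}_a:=\{p/p'\mid p,p'\in\KK[t,x],\ p'(0,a)\neq0\}.
\]
Note that $t$ is not invertible in ${\cal O}_a$.
Call a column $\alpha$ of $H_U(g)$ {\em low} if $\alpha_k=0$ for some $k\in U$.
We say that $a$ is {\em regular} for $g$ if the following hold for every $U$ of size $s$:
\begin{itemize}
\item[(R1)] There is a set of at most $\rho$ rows of $H_U(g)$ such that every row is an ${\cal O}_a$-linear combination of them.
\item[(R2)] Every column of $H_U(g)$ is an ${\cal O}_a$-linear combination of low columns.
\end{itemize}

\begin{Lem}\label{lem:regular}
Let $g\in\KK[t,x]$ be $(s,\rho)$-thin.
There is a nonzero $\Phi\in\KK[x]$ of degree at most $\rho rm^{s+1}$ such that every $a$ with $\Phi(a)\neq0$ is regular for $g$.
\end{Lem}
\begin{proof}
Fix $U$, and let $H:=H_U(g)$.
If $H=O$, then (R1) and (R2) are trivial, and we put $\Phi_U:=1$.
Suppose that $H\neq O$.

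Let $\FF:=\KK(x_k\mid k\notin U)$.
The polynomials in $(x_k)_{k\in U}$ with coefficients in $\FF[t]$ and individual degrees at most $r$ form a free $\FF[t]$-module of finite rank.
Intersect this module with the $\FF(t)$-span of the polynomials $\partial^{j{\bf 1}_l}g$ $(l\notin U,\ j\in[q])$.
The quotient by this intersection is torsion-free, so the intersection is a direct summand.
It therefore has a basis $p_1,\ldots,p_e$ whose reductions modulo $t$ are linearly independent over $\FF$.
Expressing each $\partial^{j{\bf 1}_l}g$ in this basis, we obtain
\[
H=GW,\qquad W:=(\partial^\alpha p_i)_{i,\alpha},
\]
where $G$ is a matrix over $\FF[t]$ of full column rank $e$.
The matrix $W$ has full row rank, as one sees by setting $x_k=0$ for $k\in U$.
Hence $e=\rk H\leq\rho<2^s$.

Apply Lemma~\ref{lem:Wronskian} to the $p_i$ modulo $t$.
It gives a set $C$ of $e$ low columns on which the minor of $W$ is not divisible by $t$.
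Choose a set $E$ of $e$ rows on which the minor of $G$ has the least order $\nu$ in $t$.
Every $e\times e$ minor of $H$ is the product of a maximal minor of $G$ and one of $W$.
Consequently all these minors are divisible by $t^\nu$, and
\[
\det H[E,C]=t^\nu\Delta,\qquad\Delta\in\KK[t,x],\qquad\Phi_U(x):=\Delta(0,x)\neq0.
\]
The degree of $\Phi_U$ is at most $\rho rm$.

By Cramer's rule, every row of $H$ is a combination of the rows in $E$, and every column is a combination of the columns in $C$.
In both cases, each coefficient is, up to sign, an $e\times e$ minor of $H$ divided by $t^\nu\Delta$.
It belongs to ${\cal O}_a$ whenever $\Phi_U(a)\neq0$.
So we can take $\Phi:=\prod_U\Phi_U$.
\end{proof}

We next specify the data kept by the algorithm.
For $\gamma\in\ZZ_{\geq0}^m$ and $V\subseteq[m]$, let
\[
\|\gamma\|_V:=\sum_{k\notin V}\lceil\gamma_k/q\rceil,\qquad\|\gamma\|:=\|\gamma\|_\emptyset .
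\]
On $\{0,\ldots,r\}^m$, the number $\|\gamma\|$ is the total degree if $q=1$, and is the number of nonzero coordinates if $q=r$.
For an integer $\sigma\geq0$, let
\[
\Gamma_\sigma:=\{\gamma\in\{0,\ldots,r\}^m\mid\|\gamma\|_V\leq D\mbox{ for some $V$ with $|V|\leq\sigma$}\}.
\]
A vector in $\Gamma_\sigma$ has at most $\sigma+D$ nonzero coordinates, so $|\Gamma_\sigma|\leq(2rm)^{\sigma+D}$.
The {\em $\sigma$-jet of $g$ at $a$ with precision $N$} is the family of Taylor coefficients
\[
g_\gamma:=(\partial^\gamma g)|_{x=a}\bmod t^N\qquad(\gamma\in\Gamma_\sigma).
\]
We use the notation $g_\gamma$ for other $\gamma$ as well. It is zero if a coordinate of $\gamma$ exceeds $r$.

\begin{Lem}\label{lem:prolong}
Let $g\in\KK[t,x]$ be $(s,\rho)$-thin, and let $a$ be regular for $g$.
From the $(s-1)$-jet of $g$ at $a$ with precision $N$, one can compute the $s$-jet with the same precision in $(2rm)^{O(D)}N^3$ operations.
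\end{Lem}
\begin{proof}
Fix $U$ of size $s$, and let $H:=H_U(g)$.
Let $\Omega_i$ be the set of $\gamma\in\{0,\ldots,r\}^m$ that vanish on $U$ and satisfy $\|\gamma\|\leq i$.
It suffices to compute $g_{\alpha+\gamma}$ for all $\alpha\in\{0,\ldots,r\}^U$ and $\gamma\in\Omega_D$, and to repeat this for every $U$.

Let $\Lambda$ be the quotient of $\KK[t,y_k\ (k\notin U)]$ by the ideal generated by $t^N$ and all monomials $y^\gamma$ with $\gamma\notin\Omega_{D-1}$.
Since $\Omega_{D-1}$ is closed downward, the monomials $t^iy^\gamma$ with $i<N$ and $\gamma\in\Omega_{D-1}$ form a $\KK$-basis of $\Lambda$.
Substitute $a_k$ for $x_k$ if $k\in U$, and $a_k+y_k$ otherwise.
Since $t$ and the $y_k$ are nilpotent in $\Lambda$, this defines a ring homomorphism $\pi:{\cal O}_a\to\Lambda$.
By (\ref{eqn:Hasse}),
\begin{equation}\label{eqn:entry}
\pi(H_{(l,j),\alpha})=\sum_{\gamma\in\Omega_{D-1}}\binom{\gamma_l+j}{j}\,g_{\alpha+\gamma+j{\bf 1}_l}\,y^\gamma .
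\end{equation}
Here $\|\gamma+j{\bf 1}_l\|\leq D$, because $j\leq q$.
A low $\alpha$ has at most $s-1$ nonzero coordinates.
For such $\alpha$, every coefficient in (\ref{eqn:entry}) therefore belongs to the given jet or has an index with a coordinate exceeding $r$.
Thus the low columns of $\pi(H)$ are known.

We look for a set $E$ of at most $\rho$ rows, and elements $\lambda^{l,j}_{k,i}\in\Lambda$, such that
\begin{equation}\label{eqn:relation}
\pi(H_{(l,j),\alpha})=\sum_{(k,i)\in E}\lambda^{l,j}_{k,i}\,\pi(H_{(k,i),\alpha})
\end{equation}
for all rows $(l,j)$ and all low $\alpha$.
For each $E$, this is an explicit linear system over $\KK$.
By (R1), it is solvable for some $E$.
We try all $E$ and take any solution.
By (R2), {\em this solution satisfies (\ref{eqn:relation}) for every column $\alpha$}, whether low or not.

Let $V$ be the set of indices $k$ occurring in the pairs $(k,i)\in E$.
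Fix $\alpha$.
We compute $g_{\alpha+\gamma}$ for $\gamma\in\Omega_D$ in increasing order of $\|\gamma\|_V$.
If $\|\gamma\|_V=0$, then $\alpha+\gamma$ is supported on $U\cup V$.
Hence $\|\alpha+\gamma\|\leq(r/q)(s+\rho)=D$, and $g_{\alpha+\gamma}$ is given.

Suppose that $\|\gamma\|_V>0$.
Choose $l\notin V$ with $\gamma_l>0$, and put
\[
j:=\min(\gamma_l,q),\qquad\gamma':=\gamma-j{\bf 1}_l .
\]
Then $\gamma'\in\Omega_{D-1}$ and $\|\gamma'\|_V=\|\gamma\|_V-1$.
Compare the coefficients of $y^{\gamma'}$ in (\ref{eqn:relation}).
On the left, it is $\binom{\gamma_l}{j}g_{\alpha+\gamma}$.
The binomial coefficient equals $1$ if $q=r$, and equals $\gamma_l\in[r]$ if $q=1$.
By (\ref{eqn:q}), it is nonzero in $\KK$.
On the right, it is a combination, with known coefficients in $\KK[t]/(t^N)$, of the elements
\[
g_{\alpha+\gamma''+i{\bf 1}_k}\qquad(0\leq\gamma''\leq\gamma',\ (k,i)\in E).
\]
Such an element is zero if $\gamma''_k+i>r$.
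Otherwise $\gamma''+i{\bf 1}_k\in\Omega_D$.
Since $k\in V$, we have $\|\gamma''+i{\bf 1}_k\|_V\leq\|\gamma'\|_V<\|\gamma\|_V$, so the element has already been computed.
This determines $g_{\alpha+\gamma}$ modulo $t^N$.

Since $s,\rho\leq D$, there are $(2rm)^{O(D)}$ pairs $(U,E)$.
Each linear system has $(2rm)^{O(D)}N$ equations and unknowns.
The bound on the number of operations follows.
\end{proof}

We now return to $f=\sum_uf_u\xi^u$, where $\xi=(z,x)$ is the vector of all $M:=h+m$ variables.
For $w\in\ZZ^M$, define
\[
g^w:=\sum_{u\in\supp f}f_u\,t^{\varphi(w)-w^\top u}\xi^u\in\KK[t,z,x].
\]
This polynomial is not divisible by $t$.
For $\zeta\in\KK^h$, the polynomial $g^w(t,\zeta,x)$ is $(s,\rho)$-thin.
Indeed, its matrix $H_U$ arises from $H_U(f)$ by substituting $t^{-w_k}\xi_k$ for $\xi_k$, setting $z=\zeta$, and multiplying rows and columns by powers of $t$.
None of these operations increases the rank.

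\medskip\noindent{\em The schedule.}
For $i=0,\ldots,L$, let $w^{(i)}$ be obtained from $c/2^{L-i}$ by rounding each coordinate toward zero.
Then $w^{(0)}=0$, $w^{(L)}=c$, and $w^{(i+1)}-2w^{(i)}\in\{0,\pm1\}^M$.
We move from $w^{(i)}$ to $w^{(i+1)}$ in one {\em phase}.
A phase consists of a doubling $w\to2w$, followed by at most $M$ unit steps $w\to w\pm{\bf 1}_k$ in increasing order of $k$.
Let ${\cal W}$ be the set of all vectors visited.
It depends only on $c$, and $|{\cal W}|\leq(M+1)L+1$.

\medskip\noindent{\em The random point.}
Fix $Z\subseteq\KK$ with $|Z|=b+1$.
We need a point $a\in\KK^m$ such that, for every $w\in{\cal W}$,
\begin{itemize}
\item[(i)] $a$ is regular for $g^w(t,\zeta,x)$ for all $\zeta\in Z^h$, and
\item[(ii)] $g^w(0,z,a)$ is a nonzero polynomial in $z$.
\end{itemize}
Condition (ii) holds if a fixed nonzero coefficient of $g^w(0,z,x)$, viewed as a polynomial in $z$, does not vanish at $a$.
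Together with Lemma~\ref{lem:regular}, this shows that all conditions hold outside the zero set of a nonzero polynomial of degree at most
\[
D':=|{\cal W}|\bigl((b+1)^h\rho rm^{s+1}+rm\bigr).
\]
Choose the coordinates of $a$ independently from a set of size $10D'$.
By Lemma~\ref{lem:SZ}, (i) and (ii) hold with probability at least $9/10$.
We assume them from now on. The rest of the algorithm is deterministic.

\medskip\noindent{\em The stored data.}
For the current $w$, we keep the integer $\varphi(w)$ and the $(s-1)$-jet of $g^w$ at $a$.
The entries of this jet are now polynomials in $z$, of degree at most $b$ in each $z_i$.
Every phase starts with precision $N_0:=bM+1$.

Initially $\varphi(0)=0$ and $g^0=f$.
Each entry of the initial jet is determined by the restriction of $f$ in which all but at most $s+D$ of the $x_k$ are fixed to $a_k$.
We obtain such a restriction by interpolation from at most $(b+1)^h(r+1)^{s+D}$ values of $f$.

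\medskip\noindent{\em Doubling.}
We have $\varphi(2w)=2\varphi(w)$ and $g^{2w}(t,z,x)=g^w(t^2,z,x)$.
Replacing $t$ by $t^2$ thus gives the new jet, with precision $2N_0$.

\medskip\noindent{\em A unit step.}
Let $w'=w\pm{\bf 1}_k$, and suppose that the current precision is $N>b$.
Let $T$ be the $\KK[t]$-linear map that multiplies each monomial $\xi^u$ by $t^{b-u_k}$ if $w'=w+{\bf 1}_k$, and by $t^{u_k}$ if $w'=w-{\bf 1}_k$.
Then
\begin{equation}\label{eqn:step}
Tg^w=t^\delta g^{w'},\qquad
\delta=\begin{cases}b+\varphi(w)-\varphi(w')&\mbox{if }w'=w+{\bf 1}_k,\\ \varphi(w)-\varphi(w')&\mbox{if }w'=w-{\bf 1}_k.\end{cases}
\end{equation}
Since $0\leq u_k\leq b$ on $\supp f$, we have $0\leq\delta\leq b$.

We compute the $(s-1)$-jet of $Tg^w$ with precision $N$.
If $\xi_k$ is one of the $z_i$, we apply $T$ to each stored entry.
Suppose that $\xi_k=x_l$.
For each $\zeta\in Z^h$, set $z=\zeta$ in the stored jet and apply Lemma~\ref{lem:prolong}, which is possible by (i).
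Interpolation in $z$ then gives the $s$-jet of $g^w$ with precision $N$.
Take $\gamma\in\Gamma_{s-1}$, and let $\gamma^\circ:=\gamma-\gamma_l{\bf 1}_l$.
The vectors $\gamma^\circ+i{\bf 1}_l$ $(0\leq i\leq r)$ all belong to $\Gamma_s$.
Hence we know
\[
(\partial^{\gamma^\circ}g^w)\big|_{x_j=a_j\ (j\neq l)}\equiv\sum_{i=0}^rg^w_{\gamma^\circ+i{\bf 1}_l}(x_l-a_l)^i\pmod{t^N}.
\]
The map $T$ commutes with $\partial^{\gamma^\circ}$ and with these substitutions, and it preserves congruences modulo $t^N$.
So we apply $T$ to this polynomial and expand the result in powers of $x_l-a_l$.
The coefficient of $(x_l-a_l)^{\gamma_l}$ is $(Tg^w)_\gamma$.

By (ii) and (\ref{eqn:step}), $\delta$ is the order in $t$ of $(Tg^w)(t,z,a)$.
Since $\delta\leq b<N$, we can read it from the entry indexed by $\gamma=0$.
Then (\ref{eqn:step}) gives $\varphi(w')$.
Division by $t^\delta$ gives the $(s-1)$-jet of $g^{w'}$ with precision at least $N-b$.

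\medskip\noindent{\em Precision and running time.}
After the doubling, the precision stays at least $2N_0-bM>N_0>b$ throughout the phase.
Hence all unit steps are valid, and at the end we can truncate the jet to precision $N_0$.
After $L$ phases, we have $\varphi(c)$.
Lemma~\ref{lem:prolong} is called at most $LM(b+1)^h$ times, always with $N\leq2N_0$.
This gives the stated bound and completes the proof of Theorem~\ref{thm:thin}. \qed

\subsection{Low-rank coefficient matrices}

Our main result is the following.

\begin{Thm}\label{thm:main}
Suppose that all but at most $h$ of the matrices $A_k$ in (\ref{eqn:A}) have rank at most $r$.
For any $c\in\QQ^m$, a vertex of ${\cal P}(A)$ maximizing $c^\top u$ can be found, with probability at least $4/5$, in
\[
(n+m)^{O(h+\kappa(r))}
\]
arithmetic operations.
Here $\kappa(r)=r^3\log^2(2r)$ if the characteristic of $\KK$ is zero or greater than $r$, and $\kappa(r)=(2r)^{O(r)}$ for any field.
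\end{Thm}

The bound does not depend on $c$.
It is polynomial for fixed $r$ and $h$.
In characteristic zero, it is quasi-polynomial when $r$ and $h$ are polylogarithmic.
By balancing these two parameters, we obtain a bound for arbitrary matrices.

\begin{Thm}\label{thm:subexp}
Suppose that $\KK$ has characteristic zero, and let $R:=\sum_k\rk A_k\geq2$.
Then the problem in Theorem~\ref{thm:main} can be solved, with probability at least $4/5$, in $2^{O(R^{3/4}\log^3R)}\,{\rm poly}(n,m)$ arithmetic operations.
\end{Thm}

Note that $R$ is at most the number of occurrences of variables in $A$.
For comparison, listing the support by interpolation takes $\prod_k(\rk A_k+1)$ evaluations, which can be $2^{\Omega(R)}$.

\paragraph{Proof of Theorems~\ref{thm:main} and \ref{thm:subexp}.}
We first show that determinants with low-rank coefficients are thin.

\begin{Lem}\label{lem:det}
Let $B=B_0+\sum_{k=1}^mB_kx_k$, where the $B_k$ are square matrices over an extension field $\FF$ of $\KK$, and $\rk B_k\leq r$ for $k\geq1$.
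For every $U\subseteq[m]$ of size $s$,
\[
\rk H_U(\det B)\leq(r^2s^2+1)^q.
\]
\end{Lem}
\begin{proof}
We may assume that $\det B\neq0$.
Rank factorizations give $\sum_{k\in U}B_ky_k=PYQ$.
Here $P$ and $Q$ are matrices over $\FF$, and $Y$ is the $rs\times rs$ diagonal matrix in which each $y_k$ $(k\in U)$ appears $r$ times.
Identify a row of $H_U(\det B)$ with the polynomial in $(y_k)_{k\in U}$ having that row as its coefficient vector.
The row $(l,j)$ is then the coefficient of $\tau^j$ in
\begin{equation}\label{eqn:Schur}
\det(B+\tau B_l+PYQ)=\det(B+\tau B_l)\,\det\bigl(I+YQ(B+\tau B_l)^{-1}P\bigr).
\end{equation}
As a power series in $\tau$ over $\FF(x)$, we can write
\[
Q(B+\tau B_l)^{-1}P=QB^{-1}P+\tau C_l(\tau).
\]
Let $X$ be an $rs\times rs$ matrix of new variables, and expand
\[
\det\bigl(I+Y(QB^{-1}P+X)\bigr)=\sum_\mu\psi_\mu(y)\,X^\mu
\]
in the monomials $X^\mu$ in its entries.
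The polynomials $\psi_\mu\in\FF(x)[y]$ do not depend on $l$.
Substitute $X=\tau C_l(\tau)$.
A monomial of degree greater than $q$ becomes a multiple of $\tau^{q+1}$.
Hence, for $j\leq q$, the coefficient of $\tau^j$ in (\ref{eqn:Schur}) lies in the $\FF(x)$-span of those $\psi_\mu$ for which $X^\mu$ has degree at most $q$.
There are at most $(r^2s^2+1)^q$ of them.
\end{proof}

Let $s$ be the least positive integer with $\rho:=(r^2s^2+1)^q<2^s$.
Then $s=O(q\log(2r))$.
If $q=1$, we have $D=r(s+\rho)=O(r^3\log^2(2r))$.
If $q=r$, we have $D=s+\rho=(2r)^{O(r)}$.
In both cases, $D=O(\kappa(r))$.

We may assume that $r\leq n$. Let $b:=\max(r,\max_k\rk A_k)\leq n$.
Every minor of $A$, or of $A$ plus a constant matrix, has degree at most $\rk A_k\leq b$ in $x_k$ and total degree at most $n$.
Apply Theorem~\ref{thm:FT} with $N=2n+1$.
The resulting vector $\tilde c$ has the same optimal vertices as $c$.
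Define $c'\in\ZZ^m$ by
\[
c'_k:=(b+1)^m\tilde c_k+(b+1)^{k-1}\qquad(k\in[m]).
\]
For $u\in\{0,\ldots,b\}^m$, the residue of $c'^\top u$ modulo $(b+1)^m$ has digits $u_1,\ldots,u_m$ in base $b+1$, and the quotient is $\tilde c^\top u$.
Therefore $c'$ has a unique maximizer $u^*$ on ${\cal P}(A)$.
This vertex is optimal for $c$, and can be read from the value $c'^\top u^*$.
The entries of $c'$ have $L={\rm poly}(m,\log n)$ bits.

For an $n\times n$ matrix $A_0$, Laplace expansion gives
\[
f:=\det(A_0+A)=\sum_{|I|=|J|}\pm\det A[I,J]\,\det A_0[[n]\setminus I,[n]\setminus J].
\]
So $\supp f\subseteq{\cal P}(A)$ for every constant matrix $A_0$.
The minors of a matrix of distinct variables are linearly independent.
Hence the coefficient of $x^{u^*}$ in $f$ is a nonzero polynomial of degree at most $n$ in the entries of $A_0$.
Choose these entries independently from a set of size $10n$.
By Lemma~\ref{lem:SZ}, $u^*\in\supp f$ with probability at least $9/10$.
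In that case, the maximum of $c'^\top u$ over $\supp f$ is $c'^\top u^*$.

Regard the variables whose coefficients have rank greater than $r$ as the variables $z$ of Theorem~\ref{thm:thin}.
If fewer than $s$ other variables remain, add variables with zero coefficients and zero weights.
By Lemma~\ref{lem:det} with $\FF=\KK(z)$, the polynomial $f$ is $(s,\rho)$-thin.
One evaluation of $f$ takes ${\rm poly}(n,m)$ operations.
Thus Theorem~\ref{thm:thin} yields $u^*$, with overall probability at least $4/5$, in
\begin{equation}\label{eqn:time}
(2b)^{O(h+1)}\bigl(2r(m+s)\bigr)^{O(D)}\,{\rm poly}(n,m)
\end{equation}
operations. This proves Theorem~\ref{thm:main}.

For Theorem~\ref{thm:subexp}, delete all zero coefficients, so that $m\leq R$.
Take $r:=\min(n,\lceil R^{1/4}\rceil)$.
At most $R^{3/4}$ coefficients have rank greater than $r$.
Also $b\leq R$ and $D=O(R^{3/4}\log^2R)$.
The claimed bound now follows from (\ref{eqn:time}). \qed

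\begin{Rem}\label{rem:bit}
The bit complexity is also bounded.
Over a finite field, the required extension has degree logarithmic in the sample sizes above.
For $\KK=\QQ$, clear denominators and use sample sets of consecutive integers starting from zero.
The coefficients of $f$ then have polynomial bit length.
Each coefficient in a correct jet is a sum of at most $(b+1)^m$ products of such a coefficient, binomial coefficients, and powers of the sampled integers.
So it too has polynomial bit length, independently of the number of steps performed.
All other numbers arise from the jets by interpolation and by solving linear systems.
An unlucky run is stopped when a system has no solution or the resulting time bound is exceeded.
For fixed $r$ and $h$, the algorithm is therefore strongly polynomial.
\end{Rem}

\begin{Rem}
The weights may be combined with polynomial entries.
Suppose that $B=\sum_kB_k(t)x_k$, where each $B_k(t)$ has rank at most $r$ and polynomial entries of degree at most $e$.
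Apply Theorem~\ref{thm:thin} to $\det(A_0+\sum_kB_k(z)x_k)$, where $A_0$ is random and the single variable $z$ has weight one.
This polynomial is thin by Lemma~\ref{lem:det}.
For fixed $r$, we thus compute $\delta_{\max}(\sum_kB_k(t)x_kt^{c_k})$ in randomized time polynomial in $n$, $m$, $e$, and the bit length of $c$.
\end{Rem}

\subsection{Separation and the hierarchy}

We finally show that, for bounded rank, all the polytopes in Section~\ref{subsec:blowup} are tractable.

\begin{Thm}\label{thm:hierarchy}
Fix $r$, and suppose that every $A_k$ has rank at most $r$.
Then linear optimization, separation, and membership for ${\cal P}(A)$, ${\cal P}^d(A)$, and ${\cal P}^{\leq d}(A)$ can be solved with bounded error in randomized time polynomial in $n$, $m$, $d$, and the bit length of the given vector.
\end{Thm}

\paragraph{Proof of Theorem~\ref{thm:hierarchy}.}
The definition of ${\cal P}^d(A)$ uses only those minors of $A^{\{d\}}$ that consist of whole blocks.
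We check that the other minors contribute nothing more.

\begin{Lem}\label{lem:proj}
${\cal P}^d(A)=\proj_d{\cal P}(A^{\{d\}})$.
\end{Lem}
\begin{proof}
The inclusion $\subseteq$ is immediate.
For the converse, we compare support functions at $c\in\ZZ^m$.
Let $B:=A[c]^{\{d\}}$.
We must show that $\delta_{\max}(B)$ is attained by a minor consisting of whole blocks.

Perform block Gaussian elimination on $B$ in the skew field of Lemma~\ref{lem:UD}, always choosing a pivot $S$ of maximum degree.
Since $\deg S^{-1}=-\deg S$, all multipliers have degree at most zero, and the degrees of the pivots do not increase.
After permuting block rows and block columns, we obtain
\[
B=P\diag(S_1,\ldots,S_n)\,Q,\qquad\deg S_1\geq\cdots\geq\deg S_n,
\]
where $\deg O:=-\infty$.
Here $P$ and $Q$ are biproper, and are lower and upper block unitriangular, respectively.
Let $\ell$ be the number of $S_i$ of positive degree.
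Each nonzero $S_i$ is $t^{\deg S_i}$ times a biproper matrix.
Hence $\delta_{\max}(B)=d\sum_{i=1}^\ell\deg S_i$.
This is the degree of the minor on the first $\ell$ block rows and columns, which equals $\prod_{i=1}^\ell\det S_i$.
\end{proof}

The coefficient of $x_{k,ij}$ in $A^{\{d\}}$ is the Kronecker product of $A_k$ with a matrix unit, and so has rank at most $r$.
Apply Theorem~\ref{thm:main} to $A^{\{d\}}$, giving $x_{k,ij}$ the weight $c_k$.
By Lemma~\ref{lem:proj}, the projection of the output is optimal over ${\cal P}^d(A)$.
The best of the solutions for the levels $1,\ldots,d$ is optimal over ${\cal P}^{\leq d}(A)$.

On a given input, all successful runs of the algorithm return the same vertex $u^*$.
Majority vote over independent runs therefore makes the error probability exponentially small.
All the polytopes have integer vertices in $[0,n]^m$.
For such polytopes, strong separation reduces in oracle-polynomial time to strong optimization~\cite[Theorem 6.4.9]{GLS}.
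Membership is a special case of separation. \qed

\end{document}
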